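\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eul}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{On the Coxeter transformations \\ for tilting posets}
\author{Claude}
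\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton's relation $\tau=(-1)^n\theta^2$ is extended from the Tamari
  lattices to the posets of tilting modules, or positive clusters, of
  all finite Coxeter types. These posets are shown to be fractionally
  Calabi-Yau, and their Euler form and Coxeter transformation are
  identified, up to sign, with the Seifert form and the monodromy of an
  explicit isolated singularity.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The Tamari lattices belong to two larger families of posets attached to
finite Coxeter groups. One is the family of Cambrian lattices. The other
consists of the posets of positive clusters, which we call tilting posets
because, for a Dynkin quiver, they are the posets of tilting modules of
Riedtmann and Schofield \cite{RS}.

Chapoton proved in \cite{tamari} that the Coxeter transformation $\theta$
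of the Tamari lattice of degree $n$ satisfies $\tau=(-1)^n\theta^2$, where
$\tau$ is the anticyclic map of the dendriform operad. In particular
$\theta$ is periodic, and he later computed its characteristic polynomial
\cite{ternaire}. Rognerud \cite{rognerud} lifted the periodicity to the
derived category, which is fractionally Calabi-Yau. Kleinau \cite{kleinau}
recently did the same for all Cambrian lattices. This property is also known
for lattices of paths in a rectangle, by Gottesman \cite{gottesman}, and for
rational Dyck lattices, by Pan \cite{pan}.

Less is known about tilting posets. Ladkani \cite{ladkani} showed that their
derived category does not depend on the orientation of the quiver. To our
knowledge, two problems raised by Chapoton have remained open. In
\cite{moulds}, he interpreted $\tau$ as the action of a Coxeter element on
rational functions, and asked whether this picture extends to other Dynkin
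quivers. In \cite[\S 4]{posets}, he predicted that the tilting poset of a Weyl
group is fractionally Calabi-Yau and is governed by an isolated
quasi-homogeneous singularity, whose monodromy should give the Coxeter
polynomial. He notes there that this last equality has not been checked in
general even for the Tamari lattices.

The main result of this article answers the first question and proves both
of these predictions. It holds for every irreducible finite Coxeter group
$W$, crystallographic or not, and every standard Coxeter element. Let $n$ be
the rank and $h$ the Coxeter number. We show that the Serre functor $\Se$ of
the tilting poset acts on a family of modules as the duality of exceptional
sequences, and deduce
\[
  \tau=(-1)^n\theta^2 \qquad\text{and}\qquad \Se^{2h}\simeq[n(h-2)].
\]
We also describe $\theta$ itself: up to sign, it is the Kreweras complement
acting on the homology of the lattice of noncrossing partitions. Finally,
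write the discriminant of $W$ as $x_n^n+a_2x_n^{n-2}+\dots+a_n$, where $x_n$
is the basic invariant of degree $h$. Then $nx_n^2-2a_2$ has an isolated
singularity. Up to sign, the M\"obius matrix of the tilting poset is a Seifert
matrix of this singularity and $\theta$ is its monodromy. This seems to be
new for the Tamari lattices as well.

The strongest form of the prediction in \cite{posets} is an equivalence with
the Fukaya-Seidel category of the singularity. We do not prove that
equivalence, only the statement on Grothendieck groups and their bilinear
forms, together with the predicted Calabi-Yau dimension.

The strategy of finding modules that the Serre functor permutes up to shift,
and the use of Koszul-type resolutions for this purpose, come from
\cite{rognerud,gottesman}. For the Tamari lattices, our duality is essentially
the duality of noncrossing trees used in \cite{rognerud}. The triangulation
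by clusters goes back to \cite{FZ,BW}, and its relation with rational functions
to Hille \cite{hille}. Cones of reflection factorizations and cluster bases
for the homology of noncrossing partitions appear in \cite{JVN,kenny}. We
reprove what we need of these facts. The study of the singularity rests on the
trivialization theorem of Bessis \cite{bessis}.

Sections \ref{roots} to \ref{derived} deal in turn with roots, clusters,
posets, noncrossing partitions, the singularity and derived categories.
Section \ref{principal} contains the main theorem and its proof.

\section{Exceptional sequences}
\label{roots}

Let $W$ be an irreducible finite Coxeter group of rank $n\geq2$, with degrees
$2=d_1\leq\dots\leq d_n=h$. It acts on a Euclidean space $V$. Its $nh$ roots
are normalized by $(\alpha,\alpha)=2$, so that
$s_\alpha(x)=x-(\alpha,x)\alpha$. Number the simple roots
$\alpha_1,\dots,\alpha_n$ in any way, and put $s_i=s_{\alpha_i}$ and
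$c=s_1\cdots s_n$. Define a bilinear form on $V$ by
\[
  \eul{\alpha_i}{\alpha_i}=1,\qquad
  \eul{\alpha_i}{\alpha_j}=(\alpha_i,\alpha_j),\qquad
  \eul{\alpha_j}{\alpha_i}=0\qquad(i<j).
\]
Then $\eul{x}{y}+\eul{y}{x}=(x,y)$. In particular $\eul{x}{x}>0$ for $x\neq0$,
and $\eul{\alpha}{\alpha}=1$ for every root.

An \emph{exceptional sequence} is a sequence $E=(e_1,\dots,e_n)$ of positive
roots with $\eul{e_j}{e_i}=0$ for $i<j$. Its Gram matrix is unitriangular.
Hence it is a basis of $V$, of determinant $\pm1$ with respect to the simple
roots.

\begin{lemma}
  \label{basic}
  (a) One has $\eul{y}{cx}=-\eul{x}{y}$ for all $x,y$. In particular $c$
  preserves the form and fixes no nonzero vector.

  (b) A sequence of $n$ positive roots is exceptional if and only if
  $s_{e_1}\cdots s_{e_n}=c$.

  (c) If $E$ is exceptional, there are unique positive roots $e_j^*$ and signs
  $\eps_j$ with $\eul{e_i}{e_j^*}=\eps_j\delta_{ij}$. The sequence
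  $E^*=(e_n^*,\dots,e_1^*)$ is exceptional.
\end{lemma}

\begin{proof}
  Let $E$ be exceptional, $i\leq k$, $w=s_{e_1}\cdots s_{e_k}$ and
  $x'=s_{e_{i+1}}\cdots s_{e_k}x$. The vector $wx-s_{e_i}x'$ is a combination
  of the $e_j$ with $j<i$, and $x'-x$ is a combination of those with $j>i$.
  Therefore
  \begin{equation}
    \label{serre0}
    \eul{e_i}{wx}=\eul{e_i}{s_{e_i}x'}=-\eul{x'}{e_i}=-\eul{x}{e_i}.
  \end{equation}
  With $k=n$, this gives (a) and the direct implication in (b).

  Conversely, if $s_{e_1}\cdots s_{e_n}=c$, the $e_i$ span $(1-c)V=V$. Define
  a second form from this basis by the rule used for the simple roots. By
  (\ref{serre0}), both forms satisfy $\eul{y}{(1-c)x}=(x,y)$, so they
  coincide.

  For (c), the root $g_j=s_{e_1}\cdots s_{e_{j-1}}e_j$ is $e_j$ plus a
  combination of earlier terms. So $\eul{e_i}{g_j}=\delta_{ij}$ for
  $i\geq j$, and (\ref{serre0}) gives the same for $i<j$. It follows that
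  $\eul{g_i}{g_j}=0$ for $i<j$. Take $e_j^*=\pm g_j$.
\end{proof}

For a given $E$, we write
\[
  A=\{i:\eps_i=1\},\qquad B=\{i:\eps_i=-1\},\qquad b(E)=|B|.
\]
For a set $I$ of indices, $I^c$ is its complement, $E_I=\{e_i:i\in I\}$ and
$E^*_I=\{e^*_i:i\in I\}$.

The positive roots that $c$ makes negative are the \emph{projective} roots
$\pi_j=s_n\cdots s_{j+1}\alpha_j$. The roots
$\iota_j=-c\pi_j=s_1\cdots s_{j-1}\alpha_j$ are dual to the simple roots.
Hence $\eul{\pi_j}{x}=\eul{x}{\iota_j}$ is the coefficient of $\alpha_j$
in $x$.

\begin{lemma}
  \label{orbits}
  Each orbit of $c$ on the roots has $h$ elements and contains exactly one
  projective root. If $E$ is exceptional with $p(E)$ projective terms, then
  $E^{**}=(\pm ce_1,\dots,\pm ce_n)$ and $b(E)+b(E^*)=n-p(E)$.
\end{lemma}

\begin{proof}
  The sum of an orbit is zero, so the orbit contains roots of both signs,
  hence a projective root. There are thus at most $n$ orbits, each of size at
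  most $h$, for $nh$ roots. This proves the first claim.

  Next, $\eul{e_j^*}{ce_i}=-\eps_i\delta_{ij}$. If $e_i$ is not projective,
  $ce_i$ is positive and the sign $\eps_i$ is reversed in passing from $E$ to
  $E^*$. If $e_i$ is projective, then $\eps_i=1$ and $ce_i$ is negative, so
  both signs are $1$.
\end{proof}

\begin{lemma}
  \label{directed}
  There is a total order $\prec$ on the positive roots such that
  \begin{equation}
    \label{D}
    \alpha\prec\beta\quad\Longrightarrow\quad
    \eul{\alpha}{\beta}\geq0\geq\eul{\beta}{\alpha}.
  \end{equation}
\end{lemma}

\begin{proof}
  Each positive root can be written uniquely as $c^{-k}\pi_i$ with $k\geq0$
  and $\pi_i,c^{-1}\pi_i,\dots,c^{-k}\pi_i$ all positive. Order by increasing
  $k$, then by decreasing $i$. Let $\alpha=c^{-k}\pi_i\prec\beta=c^{-l}\pi_j$.
  Then $\eul{\alpha}{\beta}=\eul{\pi_i}{c^k\beta}\geq0$. If $l>k$, one has
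  $\eul{\beta}{\alpha}=-\eul{\pi_i}{c^{k+1}\beta}\leq0$. If $l=k$, then $j<i$
  and $\eul{\beta}{\alpha}=\eul{\pi_j}{\pi_i}=0$.
\end{proof}

We fix this order. We will often use (\ref{D}) in the following form:
$\eul{\alpha}{\beta}>0$ implies $\alpha\preceq\beta$, and
$\eul{\alpha}{\beta}<0$ implies $\beta\prec\alpha$. For example,
$e_i\preceq e_i^*$ for $i\in A$, and $e_i^*\prec e_i$ for $i\in B$.

\section{Clusters}

For sets $R,R'$ of positive roots, write $R\dom R'$ if
$\eul{\alpha}{\beta}\geq0$ for all $\alpha\in R$ and $\beta\in R'$. Braces
around single roots are omitted. A set $R$ is \emph{compatible} if $R\dom R$.
By (\ref{D}), its Gram matrix is then unitriangular, so $R$ is linearly
independent. A \emph{cluster} is a compatible set of $n$ positive roots.
Listing their elements in increasing order identifies clusters with increasing
exceptional sequences.

\begin{lemma}
  \label{unique}
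  A vector has at most one expression as a combination, with positive
  coefficients, of the elements of a compatible set.
\end{lemma}

\begin{proof}
  Let $\beta$ be the first root in such an expression of $x\neq0$. Then
  $\eul{x}{\gamma}\leq0$ for $\gamma\prec\beta$, and $\eul{x}{\beta}>0$ is the
  coefficient of $\beta$. So $x$ determines this term. Subtract it and
  continue.
\end{proof}

\begin{lemma}
  \label{split}
  Let $E$ be exceptional, with consecutive terms $p=e_i\succ u=e_{i+1}$. The
  positive roots in the plane of $p$ and $u$ can be listed in angular order as
  $p=v_0,v_1,\dots,v_\ell=u$. For $1\leq j\leq\ell$, replacing $(p,u)$ by
  $(v_j,v_{j-1})$ gives an exceptional sequence $E^{(j)}$.
\end{lemma}

\begin{proof}
  One has $\eul{u}{p}=0$ and $\eul{p}{u}=-k\leq0$. Let $a,b>0$. The vector
  $bu-ap$ pairs negatively with $p$ in both orders, and $ap-bu$ pairs
  negatively with $u$ in both orders. By (\ref{D}), neither is a positive
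  root. So $p$ and $u$ are the simple roots of the dihedral root system in
  their plane, which proves the first claim.

  Put $v_{-1}=-u$. Then $(v_{j-1},v_j)=k$ and $v_{j+1}=kv_j-v_{j-1}$. Hence
  \[
    \eul{v_j}{v_{j+1}}=k-\eul{v_j}{v_{j-1}}=\eul{v_{j-1}}{v_j}
    =\dots=\eul{-u}{p}=0,
  \]
  and the second claim follows.
\end{proof}

We say that $E$ \emph{splits} into $E^{(1)},\dots,E^{(\ell)}$. The convex cones
spanned by the $E^{(j)}$ subdivide $\cone(E)$. If $\ell=1$, the cone is
unchanged and one inversion is removed from the sequence. Otherwise the cones
become strictly smaller. So repeated splitting terminates, and it ends with
clusters. Let $\Cl(E)$ be the set of clusters contained in $\cone(E)$.

\begin{proposition}
  \label{fan}
  (a) The cones of the clusters in $\Cl(E)$ triangulate $\cone(E)$. The
  interior of the cone of any other cluster is disjoint from $\cone(E)$.

  (b) Let $U$ be a compatible set of $n-1$ roots and $\gamma$ a positive root
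  outside its span. There is a cluster $U\cup\{p\}$ with $p$ on the same side
  of this hyperplane as $\gamma$.
\end{proposition}

\begin{proof}
  Part (a) follows from repeated splitting and Lemma \ref{unique}. For (b),
  let $x$ be the sum of $U$. By (a) for the simple roots, the cone of some
  cluster $T$ contains $x+\eta\gamma$ for arbitrarily small $\eta>0$. It
  contains $x$, so $U\subset T$ by Lemma \ref{unique}, and the remaining root
  is on the side of $\gamma$.
\end{proof}

\section{Tilting posets}

\begin{lemma}
  \label{trans}
  If $T$ is a cluster and $\alpha\dom T\dom\beta$, then $\alpha\dom\beta$.
\end{lemma}

\begin{proof}
  For any positive root $\beta$, let $U_\beta$ be the span of the $t\in T$ with
  $t\preceq\beta$. By (\ref{D}) and a dimension count,
  \begin{gather}
    \label{U1}
    U_\beta=\{x:\eul{t}{x}=0\text{ for all }t\in T\text{ with }t\succ\beta\},\\
    \label{U2}
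    \eul{\alpha}{U_\beta}=0\quad\text{if }\alpha\dom T\text{ and }
    \alpha\succ\beta.
  \end{gather}
  If $T\dom\beta$, then (\ref{D}) and (\ref{U1}) give $\beta\in U_\beta$. So
  $\eul{\alpha}{\beta}=0$ if $\alpha\succ\beta$, and $\eul{\alpha}{\beta}\geq0$
  otherwise.
\end{proof}

The \emph{tilting poset} $\TT$ is the set of clusters, ordered by
\[
  T'\leq T\quad\Longleftrightarrow\quad T\dom T'.
\]
This relation is transitive by Lemma \ref{trans}. It is antisymmetric because
a compatible set has at most $n$ elements. The least element is
$\{\iota_1,\dots,\iota_n\}$.

For a Dynkin quiver, positive roots correspond to indecomposable modules, and
the form is $\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$. Between two
indecomposable modules, at most one of these spaces is nonzero. So $\dom$ is
the vanishing of $\operatorname{Ext}^1$, and $\TT$ is the poset of tilting
modules of \cite{RS}. The same holds for valued Dynkin quivers, after rescaling
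the roots. For the equioriented quiver of type $A_n$, it is the Tamari lattice
of degree $n$, see \cite[\S 8]{moulds}.

\begin{lemma}
  \label{key}
  Let $E$ be exceptional and $J\subset B$. If $\alpha\dom E^*_{A\cup J}$ and
  $E_{J^c}\dom\beta$, then $\alpha\dom\beta$.
\end{lemma}

\begin{proof}
  Suppose that
  \[
    \eul{\alpha}{\beta}=\sum_i\eps_i\eul{\alpha}{e_i^*}\eul{e_i}{\beta}
  \]
  is negative, so that $\beta\prec\alpha$. The terms with $i\in A$ are
  nonnegative. Hence $\eul{\alpha}{e_i^*}\eul{e_i}{\beta}>0$ for some $i\in B$.
  One of these two factors is nonnegative by hypothesis, so both are positive.
  Then $\alpha\preceq e_i^*\prec e_i\preceq\beta$, a contradiction.
\end{proof}

A \emph{flip} is a relation $T<T'$ in which $T'$ is obtained from $T$ by
replacing one root by an earlier one.

\begin{lemma}
  \label{flip}
  Let $T$ be a cluster, and suppose that $R\dom T$ and $R\dom\beta$. If
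  $T\dom\beta$ fails, there is a flip $T<T'$ with $R\dom T'$.
\end{lemma}

\begin{proof}
  Use the notation of Section \ref{roots} for $T=(t_1,\dots,t_n)$. For
  $i\in A$ one has $T\dom t_i^*$, so $R\dom T_A^*$ by Lemma \ref{trans}. We
  first find $k\in B$ with $R\dom t_k^*$.

  Write $\beta=\sum_i b_it_i^*$, where $b_i=\eps_i\eul{t_i}{\beta}$. Let
  $I=\{i:t_i\succ\beta\}$, let $\beta''$ be the part of the sum indexed by $I$,
  and let $\beta'=\beta-\beta''$. Then $b_i\leq0$ on $I\cap A$ and $b_i\geq0$
  on $I\cap B$. Some $\eul{t_i}{\beta}$ is negative, and this index lies in
  $I$, so $\beta''\neq0$. One has $\beta'\in U_\beta$ by (\ref{U1}), and
  $\eul{U_\beta}{\beta''}=0$. Therefore
  \[
    \sum_{i\in I}b_i\eul{\beta}{t_i^*}=\eul{\beta}{\beta''}
    =\eul{\beta''}{\beta''}>0.
  \]
  For $i\in I\cap A$, one has $\beta\prec t_i\preceq t_i^*$ and the term is
  nonpositive. So there is $i\in I\cap B$ with $b_i>0$ and
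  $\beta\preceq t_i^*$. Among the $k\in I\cap B$ with $b_k>0$, choose the one
  for which $t_k^*$ is last. Then $\beta\preceq t_k^*$.

  Suppose that $\eul{\alpha}{t_k^*}<0$ for some $\alpha\in R$. Then
  $\alpha\succ t_k^*\succeq\beta$, so $\eul{\alpha}{\beta'}=0$ by (\ref{U2}),
  and
  \[
    \eul{\alpha}{\beta}=\sum_{i\in I}b_i\eul{\alpha}{t_i^*}.
  \]
  The terms in $A$ are nonpositive because $R\dom T_A^*$. The terms in $B$ are
  nonpositive because $t_i^*\preceq t_k^*\prec\alpha$ whenever $b_i>0$. The
  term of index $k$ is negative. This contradicts $R\dom\beta$, and so
  $R\dom t_k^*$.

  The span of $T\setminus\{t_k\}$ is the kernel of $\eul{\cdot}{t_k^*}$.
  Proposition \ref{fan}(b), with $\gamma=t_k^*$, gives a cluster
  $T'=(T\setminus\{t_k\})\cup\{p\}$ with $\eul{p}{t_k^*}>0$. Then
  $p\preceq t_k^*\prec t_k$, so $T'\dom T$ and $T<T'$ is a flip. Lemma
  \ref{key} with $J=\{k\}$ gives $R\dom p$.
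\end{proof}

If $T<T''$, this Lemma applies with $R=T''$ and some $\beta\in T''$. By
induction, every relation $T<T''$ is a succession of flips. In particular, let
$N(T)$ be the sum of the positions of the roots of $T$ in the order $\prec$.
Then $T<T''$ implies $N(T)>N(T'')$.

\begin{proposition}
  \label{boolean}
  Let $E$ be exceptional. For each $J\subset B$, there is a cluster $T_J$ such
  that, for every cluster $T$,
  \[
    T\geq T_J\iff T\dom E^*_{A\cup J},\qquad\quad
    T\leq T_J\iff E_{J^c}\dom T.
  \]
\end{proposition}

\begin{proof}
  Let $T_J$ be maximal among the clusters with $E_{J^c}\dom T_J$. The least
  cluster is one of them. As $E_{J^c}\dom E^*_{A\cup J}$, Lemma \ref{flip}
  shows that $T_J\dom E^*_{A\cup J}$. The two direct implications now follow
  from Lemma \ref{trans}, and their converses from Lemma \ref{key}.
\end{proof}

\begin{proposition}
  \label{support}
  Let $E$ be exceptional and $T$ a cluster.

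  (a) $T\in\Cl(E)$ if and only if $T\dom E_A^*$ and no $i\in B$ satisfies
  $T\dom e_i^*$.

  (b) $T\in\Cl(E^*)$ if and only if $E_A\dom T$ and no $i\in B$ satisfies
  $e_i\dom T$.
\end{proposition}

\begin{proof}
  The cone of $E$ is defined by the inequalities $\eps_i\eul{x}{e_i^*}\geq0$.
  Since $T$ spans $V$, the condition in (a) is necessary.

  Assume that $T$ satisfies this condition, and choose $T^0\in\Cl(E)$. Both
  clusters lie above $T_\emptyset$. Follow flips down from $T^0$ to
  $T_\emptyset$, and then up to $T$. By Lemma \ref{trans}, every cluster on
  this path satisfies the condition. Suppose that some step goes from
  $T'\in\Cl(E)$ to $T''\notin\Cl(E)$. By Proposition \ref{fan}(a), their common
  facet lies in the boundary of $\cone(E)$, hence in the kernel of some
  $\eul{\cdot}{e_i^*}$. The remaining root $t$ of $T''$ is on the other side,
  so $\eps_i\eul{t}{e_i^*}<0$. If $i\in A$, then $T''\dom E^*_A$ fails. If
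  $i\in B$, then $T''\dom e_i^*$. Both cases are excluded, so $T\in\Cl(E)$.

  Reversing the numbering of the simple roots transposes the form and keeps the
  same clusters. For the transposed form, $(e_1^*,\dots,e_n^*)$ is exceptional,
  with dual roots $e_i$ and the same signs. Applying (a) to it gives (b).
\end{proof}

\section{Noncrossing partitions}

Let $\NC$ be the lattice of noncrossing partitions, that is, the interval
$[1,c]$ of $W$ for the order defined by reflection length. The map
$w\mapsto(w-1)V$ identifies $\NC$ with a set of subspaces ordered by inclusion,
see \cite{BW}. A subword of a factorization $c=s_{e_1}\cdots s_{e_n}$ gives an
element of $\NC$, whose subspace is the span of the corresponding roots.

For an ordered basis $E$, let $\fl(E)$ be the flag of the spans of its first
$k$ vectors, for $0<k<n$. By Lemma \ref{basic}(b), the map $\fl$ is a bijection
from exceptional sequences to maximal chains of $\NC\setminus\{1,c\}$.

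The Kreweras complement $\kappa(w)=cw^{-1}$ reverses the order of $\NC$. It
sends a final segment of a factorization to the complementary initial segment.
On subspaces, it is therefore $U\mapsto\{y:\eul{U}{y}=0\}$.

Let $\Gamma$ be the order complex of $\NC\setminus\{1,c\}$, and let
$H=\widetilde H_{n-2}(\Gamma;\ZZ)$ be its group of top-dimensional cycles. The
\emph{apartment} of an exceptional sequence $E$ is the sphere in $\Gamma$ formed
by the spans of the proper nonempty subsets of $E$. Its fundamental cycle is
\[
  \ap(E)=\sum_{g\in\mathfrak S_n}\det(e_{g(1)},\dots,e_{g(n)})\,
  \fl(e_{g(1)},\dots,e_{g(n)}).
\]

\begin{lemma}
  \label{triangular}
  Let $T\neq T'$ be clusters. If $\fl(T)$ belongs to the apartment of $T'$,
  then $N(T)>N(T')$.
\end{lemma}

\begin{proof}
  Let $T=(t_1,\dots,t_n)$, and number the roots of $T'$ so that
  $t'_1,\dots,t'_k$ and $t_1,\dots,t_k$ have the same span $U_k$ for all $k$.
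  We show by induction that $t'_k\preceq t_k$.

  On $U_k$, the linear form $\eul{t_k}{\cdot}$ has kernel $U_{k-1}$. Since
  $t'_j\preceq t_j\prec t_k$ for $j<k$, the set $\{t'_1,\dots,t'_{k-1},t_k\}$
  is compatible. If $t'_k\succ t_k$, then $\eul{t_k}{t'_k}>0$, so $t_k$ and
  $t'_k$ are on the same side of $U_{k-1}$. The cones of this set and of
  $\{t'_1,\dots,t'_k\}$ then share an interior point in $U_k$, contrary to
  Lemma \ref{unique}.
\end{proof}

\begin{proposition}
  \label{homology}
  The cycles $\ap(T)$, for $T\in\TT$, form a basis of $H$. For every
  exceptional sequence $E$, one has
  \[
    \ap(E)=\sum_{T\in\Cl(E)}\ap(T),\qquad
    \kappa_*\ap(E)=(-1)^{n-1+b(E)}\ap(E^*).
  \]
\end{proposition}

\begin{proof}
  In the situation of Lemma \ref{split}, the maximal chains that agree with
  $\fl(E)$ outside rank $i$ are $\fl(E)$ and the $\fl(E^{(j)})$. Their
  coefficients in any cycle add up to zero. By repeated splitting, a cycle is
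  determined by its coefficients on the chains $\fl(T)$. So taking these
  coefficients is an injection $H\to\ZZ^{\TT}$. By Lemma \ref{triangular}, the
  images of the $\ap(T)$ form a triangular matrix with $\pm1$ on the diagonal.
  This proves the first claim.

  Keep the notation of Lemma \ref{split}. In a flag of the apartment of $E$
  where $p$ enters before $u$, the root $u$ matters only through the plane it
  spans with $p$. The same is true with $p$ and $u$ exchanged. Hence
  $\ap(E)=z(v_0)-z(v_\ell)$ and $\ap(E^{(j)})=z(v_{j-1})-z(v_j)$, where $z(v)$
  is the signed sum of the flags in which $v$ enters first, the plane being
  oriented by $(p,u)$. So $\ap(E)=\sum_j\ap(E^{(j)})$, and the first formula
  follows by repeated splitting.

  Finally, $\kappa$ sends the simplex $\fl(e_{g(1)},\dots,e_{g(n)})$ to
  $\fl(e^*_{g(n)},\dots,e^*_{g(1)})$ with its vertices reversed. Reversing
  $n-1$ vertices and $n$ vectors gives a total sign $(-1)^{n-1}$. Moreover
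  $\det(e_1,\dots,e_n)\det(e_1^*,\dots,e_n^*)=\prod_i\eps_i=(-1)^{b(E)}$.
\end{proof}

\section{The singularity}

\subsection{The Lyashko-Looijenga map}

Let $X=(V\otimes\CC)/W$. It is an affine space whose coordinates
$x_1,\dots,x_n$ are basic invariants, and $\CC^*$ acts on it with weights
$d_1,\dots,d_n$. The coordinates can be chosen so that the discriminant is
\[
  \Delta=x_n^n+a_2x_n^{n-2}+\dots+a_n,\qquad a_j\in\CC[x_1,\dots,x_{n-1}],
\]
with $a_j$ of weighted degree $jh$ \cite[Thm.~2.4]{bessis}. For $x\in X$, let
$\Lambda(x)$ be the multiset of the $n$ roots $u$ of
$\Delta(x_1,\dots,x_{n-1},x_n+u)$. One has
$\Lambda(\lambda\cdot x)=\lambda^h\Lambda(x)$.

The quotient map is a Galois covering over the complement of $\Delta=0$. Its
restriction to the line parametrized by $u$ has a monodromy
\[
  \rho_x:\pi_1(\CC\setminus\Lambda(x))\to W.
\]
We take the base point far below $\Lambda(x)$. The pairs made of $x$ and such a
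base point form a contractible space, so one choice of sheet defines all the
$\rho_x$.

Join the base point to the $k$ distinct points of $\Lambda(x)$ by disjoint
simple paths, numbered from left to right as they leave it. The corresponding
clockwise loops $\gamma_1,\dots,\gamma_k$ form a \emph{distinguished system}.
Their product is a large circle. Its monodromy is a Coxeter element, and we
choose the sheet so that it is $c$.

The next statement is due to Bessis \cite[Thms.~5.3 and 7.20]{bessis}. See
\cite{douvropoulos} for an account that completes the proof of finiteness.
These references use centered multisets; the coordinate $x_n$ only translates
them.

\begin{theorem}
  \label{trivialization}
  The map $\Lambda:X\to\operatorname{Sym}^n\CC$ is a finite morphism. The map
  $x\mapsto(\Lambda(x),\rho_x)$ is a bijection from $X$ to the set of pairs,
  made of a multiset of $n$ points and a homomorphism $\rho$, with the following
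  property. For one, or equivalently every, distinguished system,
  $\rho(\gamma_1)\cdots\rho(\gamma_k)=c$ and the reflection length of
  $\rho(\gamma_j)$ is the multiplicity of the $j$-th point.
\end{theorem}

This also describes the topology of $X$. A sequence $x^{(\nu)}$ converges to
$x$ if and only if
\begin{equation}
  \label{limit}
  \Lambda(x^{(\nu)})\to\Lambda(x)\quad\text{and}\quad
  \rho_{x^{(\nu)}}(\gamma)=\rho_x(\gamma)\ \text{ for large }\nu,
\end{equation}
for each loop $\gamma$ avoiding $\Lambda(x)$. The condition is necessary because
monodromy is invariant under homotopy. It is sufficient because $\Lambda$ is
proper and every limit point has the same pair $(\Lambda,\rho)$ as $x$.

Define a polynomial of weighted degree $2h$ on $X$ by
\begin{equation}
  \label{def_f}
  f(x)=\sum_{u\in\Lambda(x)}u^2=nx_n^2-2a_2.
\end{equation}

\begin{proposition}
  \label{isolated}
  The origin is the only critical point of $f$.
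\end{proposition}

\begin{proof}
  The fibre of $\Lambda$ over the zero multiset is finite and stable under
  $\CC^*$, so it is the origin. Hence, for $x\neq0$, the multiset $\Lambda(x)$
  has a point $u\neq0$, of some multiplicity $k$. Move it to $u+z$ for small
  $z$, keeping $\rho$ and the other points. This gives a point $x(z)$, which is
  continuous in $z$ by (\ref{limit}). Since $\Lambda$ is finite, each coordinate
  of $x(z)$ is a continuous root of a monic polynomial with holomorphic
  coefficients, hence is holomorphic. The derivative of $f(x(z))$ at $0$ is
  $2ku\neq0$.
\end{proof}

\subsection{Milnor fibre and Seifert form}

We use the following standard facts \cite{milnor,durfee}. The Milnor fibre is
$F=f^{-1}(1)$. It embeds as a page of the Milnor fibration in the
$(2n-1)$-sphere $(X\setminus\{0\})/\RR_{>0}$. Let $r$ be the action of
$e^{i\pi/(2h)}$ on $X$. It carries $F$ to the opposite page, and $r^2$ induces
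the monodromy $m$ on $\widetilde H_{n-1}(F;\ZZ)$. The Seifert form on this
group is the linking number
\[
  \sigma(y,z)=\operatorname{lk}(r_*y,z),
\]
and it is unimodular. Linking numbers are invariant under $r$ and are
$(-1)^n$-symmetric, so
\begin{equation}
  \label{seifert}
  \sigma(y,z)=(-1)^n\sigma(z,my).
\end{equation}

\begin{proposition}
  \label{fibre}
  The fibre $F$ retracts by deformation onto the suspension of $\Gamma$. Under
  the resulting isomorphism $\widetilde H_{n-1}(F;\ZZ)\simeq H$, one has
  $m=-\kappa_*$.
\end{proposition}

\begin{proof}
  Let $t\in\RR$ differ from the real parts of the points of $\Lambda(x)$. Let
  $w_x(t)$ be the monodromy of a loop that stays in the half-plane
  $\operatorname{Re}u\leq t$ and goes once clockwise around all the points
  there. Then $w_x$ is an increasing step function from $1$ to $c$ in $\NC$.

  Let $X_\RR$ be the set of $x$ with $\Lambda(x)$ real. By Theorem
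  \ref{trivialization}, $x\mapsto w_x$ is a bijection from $X_\RR$ to the set of
  such step functions. Write $\Lambda(x)=\{u_1\leq\dots\leq u_n\}$, and let
  $w_j$ be the value of $w_x$ between $u_j$ and $u_{j+1}$ when these differ. By
  (\ref{limit}) and properness,
  \[
    x\longmapsto\Bigl(\sum_j u_j,\ \sum_j(u_{j+1}-u_j)\,w_j\Bigr)
  \]
  is a homeomorphism from $X_\RR$ to the product of $\RR$ with the infinite cone
  over $\Gamma$. So $\Sigma=F\cap X_\RR$ is the suspension of $\Gamma$.

  Let $x\in F$, and write the points of $\Lambda(x)$ as $\xi_j+i\eta_j$. Then
  $|\xi|^2-|\eta|^2=1$ and $\xi\cdot\eta=0$. For $0\leq s\leq1$, put
  $\lambda=(1+s^2|\eta|^2)^{1/2}/|\xi|$. For $s>0$, transport the pair
  $(\Lambda(x),\rho_x)$ by the homeomorphism of the plane that multiplies real
  parts by $\lambda$ and imaginary parts by $s$. For $s=0$, take the point of
  $X_\RR$ with step function $t\mapsto w_x(t/\lambda)$. The resulting point lies
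  in $F$. It depends continuously on $(x,s)$ by (\ref{limit}); at $s=0$, this is
  because the loops defining the step function generate the fundamental group.
  We obtain a deformation retraction of $F$ onto $\Sigma$.

  The map $r^2$ turns $\Lambda(x)$ counterclockwise through the angle $\pi$.
  Turning back, the loop defining $w_{r^2x}(t)$ becomes a loop that passes to
  the left of and above $\Lambda(x)$, and then encircles the points with
  $\operatorname{Re}u>-t$. Its product with the loop defining $w_x(-t)$ is the
  large circle. Hence
  \[
    w_{r^2x}(t)=c\,w_x(-t)^{-1}=\kappa(w_x(-t)).
  \]
  So $r^2$ acts on $\Sigma$ by $\kappa$ on $\Gamma$ and by reversing the
  suspension coordinate.
\end{proof}

\begin{lemma}
  \label{linking}
  Let $T,T'$ be clusters. If $\fl(T)$ does not belong to the apartment of $T'$,
  then $\sigma(\ap(T),\ap(T'))=0$.
\end{lemma}

\begin{proof}
  Let $T=(t_1,\dots,t_n)$, $\xi\in\RR^n$ and $s>0$. Consider the $n$ points
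  $\xi_j-isj$, and the paths that go from the base point to the far left and
  then reach these points horizontally. They give a distinguished system, in the
  order $j=1,\dots,n$. Assigning $s_{t_j}$ to the $j$-th loop defines a point
  $x_T(\xi,s)$ of $X$. Its step function sends $t$ to the span of the $t_j$ with
  $\xi_j<t$. Let $x_T(\xi,0)$ be the point of $X_\RR$ with this step function.
  By (\ref{limit}), $x_T$ is continuous for $s\geq0$. The sphere
  \[
    \Sigma_T=\{x_T(\xi,0):|\xi|=1\}
  \]
  is the suspension of the apartment of $T$, and represents $\pm\ap(T)$.

  The pairs $(\xi,s)$ with $|\xi|=1$ and $0\leq s\leq1$, or with $|\xi|\leq1$
  and $s=1$, form an $n$-ball. Its image under $r\circ x_T$ is a chain with
  boundary $r\Sigma_T$. The points of $\Lambda(rx_T(\xi,s))$ are $sj+i\xi_j$, so
  this chain meets $X_\RR$ only at $(\xi,s)=(0,1)$. The quarter turn changes
  paths coming from the left into paths coming from below. Therefore the step
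  function of $rx_T(0,1)$ runs through the chain $\fl(T)$.

  By hypothesis, this point is not in the cone over $\Sigma_{T'}$. Projecting to
  the $(2n-1)$-sphere, we see that $r\Sigma_T$ bounds in the complement of
  $\Sigma_{T'}$. The linking number is therefore zero.
\end{proof}

\section{Derived categories}
\label{derived}

Let $\kk$ be any field. A module over $\TT$ is a functor from $\TT$ to
finite-dimensional vector spaces over $\kk$. Each order-convex subset of $\TT$
supports a module with $\kk$ at each of its elements and identity maps between
them. The projective module $P_T$ is obtained from $\{T':T'\geq T\}$, and the
injective module $I_T$ from $\{T':T'\leq T\}$. By Proposition \ref{support} and
Lemma \ref{trans}, the set $\Cl(E)$ is order-convex. We call $M_E$ the
corresponding module. For a cluster $T$, the module $M_T$ is the simple module
at $T$.

The bounded derived category has a Serre functor $\Se$, the derived Nakayama
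functor \cite{happel}. It sends $P_T$ to $I_T$. For $T\leq T'$, it sends the
inclusion $P_{T'}\to P_T$ to the projection $I_{T'}\to I_T$. The Coxeter
transformation $\theta$ is the map induced by $\Se[-1]$ on the Grothendieck
group $K_0$, and the Euler form on $K_0$ is
$\chi=\sum_j(-1)^j\dim\operatorname{Ext}^j$.

Let $L$ be the matrix with $L_{T,T'}=1$ if $T\leq T'$, and $0$ otherwise. In
the basis of simple modules, $\theta$ has matrix $-L(L^t)^{-1}$, as in
\cite{tamari}, and $\chi$ has the M\"obius matrix $L^{-1}$.

Regard roots as linear functions on $V^*$, and define two linear maps on $K_0$
by
\[
  \varphi[M_T]=\prod_{t\in T}\frac1t,\qquad \psi[M_T]=\ap(T).
\]
By Propositions \ref{homology} and \ref{fibre}, $\psi$ identifies $K_0$ with
$H$ and with $\widetilde H_{n-1}(F;\ZZ)$.

\section{Periodicity and Monodromy Theorem}
\label{principal}

We can now state the main result. Recall that $W$ and the numbering of its
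simple roots are arbitrary.

\begin{theorem}
  \label{main}
  The tilting poset $\TT$ has the following properties.
  \begin{enumerate}
  \item For every exceptional sequence $E$, one has
    $\Se M_E\simeq M_{E^*}[b(E)]$.
  \item There is an isomorphism of functors $\Se^{2h}\simeq[n(h-2)]$. If
    $-1\in W$, then $\Se^{h}\simeq[n(h-2)/2]$.
  \item The map $\varphi$ is injective and its image is stable under $c$. The
    map $\tau$ induced by $c$ on $K_0$ satisfies
    \[
      \tau=(-1)^n\theta^2.
    \]
  \item Let $m$ and $\sigma$ be the monodromy and the Seifert form of the
    isolated singularity (\ref{def_f}), which has weights $d_1,\dots,d_n$ and
    degree $2h$. Under the isomorphism $\psi$, one has
    \[
      \theta=(-1)^n\kappa_*=(-1)^{n-1}m\qquad\text{and}\qquad\chi=\pm\sigma.
    \]
  \end{enumerate}
\end{theorem}

In the equioriented type $A_n$, the element $c$ permutes
$\alpha_1,\dots,\alpha_n,-\sum_j\alpha_j$ cyclically. The map $\varphi$ is then
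the embedding of the dendriform operad into moulds, and $\tau$ is the
anticyclic map \cite[\S\S 3, 8]{moulds}, up to a mirror convention. So part 3
specializes to the main theorem of \cite{tamari}, and part 2 to that of
\cite{rognerud}.

The following consequence determines the Coxeter polynomial and shows that the
exponents in part 2 are optimal.

\begin{corollary}
  One has $\theta^{2h}=\operatorname{Id}$ and, for every $k\geq1$,
  \[
    \tr\theta^k=(-1)^{n+k(n-1)}\prod_{i\,:\,2h\mid kd_i}
    \Bigl(1-\frac{2h}{d_i}\Bigr).
  \]
  For $n\geq3$, the least $k>0$ such that $\Se^k$ is a shift is $h$ if
  $-1\in W$, and $2h$ otherwise.
\end{corollary}

\begin{proof}
  The map $m$ is induced by a root of unity of order $2h$, so part 4 gives
  $\theta^{2h}=\operatorname{Id}$. By Milnor and Orlik \cite{MO}, the trace of
  $m^k$ is $(-1)^n$ times the displayed product.

  If $\Se^k$ is a shift, then $|\tr\theta^k|=\tr\theta^{2h}$. The factors with
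  $d_i<h$ have absolute value greater than $1$, so $2h$ divides $kd_i$ for all
  these degrees. The degree $2$ shows that $h$ divides $k$. If $n\geq3$ and
  $-1\notin W$, the type is $A_n$, $D_n$ with $n$ odd, or $E_6$. Some degree
  smaller than $h$ is then odd, so $2h$ divides $k$.
\end{proof}

\subsection{Proof of the main theorem}

The first part is a computation with a Koszul complex. The other three are
deduced from it.

\medskip\noindent\textbf{Part 1.}
Take the clusters $T_J$ of Proposition \ref{boolean}. If $J'\subset J$, then
$T_{J'}\leq T_J$. The inclusions $P_{T_J}\to P_{T_{J'}}$, with the usual
simplicial signs, define a complex $P^\bullet$ with
\[
  P^{-k}=\bigoplus_{J\subset B,\ |J|=k}P_{T_J}.
\]

Evaluate this complex at a cluster $T$. It vanishes unless $T\dom E_A^*$. In
that case, it has one copy of $\kk$ for each subset $J$ of
$\{i\in B:T\dom e_i^*\}$. It is then acyclic, except when this set is empty,
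where it is $\kk$ in degree $0$. By Proposition \ref{support}(a), $P^\bullet$
is a projective resolution of the quotient $M_E$ of $P_{T_\emptyset}$.

Hence $\Se M_E$ is the same complex with $I_{T_J}$ in place of $P_{T_J}$.
Evaluate it at $T$. It vanishes unless $E_A\dom T$. In that case, it has one
copy of $\kk$ for each $J$ such that $B\setminus J$ is a subset of
$\{i\in B:e_i\dom T\}$. It is then acyclic, except when this set is empty, where
it is $\kk$ in degree $-|B|$. By Proposition \ref{support}(b), the only
cohomology of the complex is the submodule of $I_{T_B}$ with support
$\Cl(E^*)$. This submodule is $M_{E^*}$.

\medskip\noindent\textbf{Part 2.}
By part 1 and Lemma \ref{orbits},
\begin{equation}
  \label{square}
  \Se^2M_E\simeq M_{(\pm ce_1,\dots,\pm ce_n)}[n-p(E)].
\end{equation}
For a root $\alpha$, the orbits of $\alpha$ and $-\alpha$ each contain one
projective root. So there are exactly two integers $0\leq k<h$ such that one of
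$\pm c^k\alpha$ is projective. Iterating (\ref{square}) $h$ times gives
$\Se^{2h}M_E\simeq M_E[nh-2n]$.

The self-equivalence $\Se^{2h}[2n-nh]$ therefore fixes every simple module. It
also fixes every $P_T$, since $P_T$ is characterized by its morphisms to shifts
of simple modules. We conclude by \cite[Thm.~1.2]{rognerud}: for a finite poset
with a least element, if $\Se^kP\simeq P[l]$ for every indecomposable projective
module $P$, then $\Se^k\simeq[l]$ as functors.

If $-1\in W$, then $c^{h/2}=-1$, and exactly one of the two integers above is
smaller than $h/2$. The same argument applies with $h/2$ iterations.

\medskip\noindent\textbf{Part 3.}
Normalize the volume on $V$ by the simple roots. Exceptional sequences have
determinant $\pm1$. So, for a linear form $\xi$ that is positive on the simple
roots,
\[
  \int_{\cone(E)}e^{-\xi(x)}\,dx=\prod_i\frac1{\xi(e_i)}.
\]
Cluster cones have disjoint interiors and the Laplace transform is injective,
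so $\varphi$ is injective. Proposition \ref{fan}(a) gives
$\varphi[M_E]=\prod_i1/e_i$. Exactly $p(E)$ of the roots $ce_i$ are negative.
Hence (\ref{square}) yields
\[
  \varphi(\theta^2[M_E])=(-1)^{n-p(E)}(-1)^{p(E)}\prod_i\frac1{ce_i}
  =(-1)^n\,c\cdot\varphi[M_E].
\]
The classes $[M_E]$ span $K_0$, so this proves part 3.

\medskip\noindent\textbf{Part 4.}
Proposition \ref{homology} gives $\psi[M_E]=\ap(E)$. By part 1 and the same
Proposition,
\[
  \psi(\theta[M_E])=(-1)^{b(E)+1}\ap(E^*)=(-1)^n\kappa_*\ap(E).
\]
Together with Proposition \ref{fibre}, this proves the formulas for $\theta$.

List the clusters by decreasing values of $N$. Let $G=L^{-1}$ and $G'$ be the
matrices of $\chi$ and $\sigma$. The matrix $G$ is upper triangular, and so is
$G'$ by Lemmas \ref{triangular} and \ref{linking}. One has $G^t=-G\theta$. Since
$(-1)^nm=-\theta$, equation (\ref{seifert}) gives $(G')^t=-G'\theta$. Therefore
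\[
  G'G^{-1}=(G')^t(G^t)^{-1}.
\]
This matrix is both upper and lower triangular, so it is a diagonal matrix $D$.
The left side gives $G'=DG$, and transposing the right side gives $G'=GD$. So
$D$ commutes with $L$. As $\TT$ has a least element, $D$ is scalar. As $\sigma$
is unimodular, the scalar is $\pm1$. This completes the proof of Theorem
\ref{main}.

\end{document}
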